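\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\CC{{\mathbf C}}
\newcommand\RR{{\mathbf R}}
\newcommand\ZZ{{\mathbf Z}}
\newcommand\NN{{\mathbf N}}
\newcommand\cP{\mathcal P}
\newcommand\Wc{\mathcal W_c}
\newcommand\Wd{\mathcal W_d}
\newcommand\la{\lambda}
\renewcommand\Re{\operatorname{Re}}
\newcommand\FF[3]{{}_2F_1\Big(\begin{matrix}#1\\#2\end{matrix}\Big|#3\Big)}
\newcommand\GG[2]{\Gamma\Big(\begin{matrix}#1\\#2\end{matrix}\Big)}
\allowdisplaybreaks[4]

\begin{document}

\title[The $H$-harmonic Wallach set]{The Wallach set of $H$-harmonic functions on the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

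\begin{abstract}
The norms of the weighted Bergman spaces of $H$-harmonic functions (solutions of the
hyperbolic Laplace equation on the unit ball of the real $n$-space) continue
meromorphically in the weight parameter. In every dimension $n\ge3$, we find all
parameters at which the continued form is positive definite, all poles at which its
leading Laurent coefficient is semidefinite, and the growth of its coefficients.
This answers questions of Blaschke, Engli\v s and Youssfi. The set of positivity has
two components for even~$n$, but infinitely many for $n\equiv1\pmod4$. At the poles,
positivity of the reproducing kernel can depend on a Pell equation. The proofs combine a
double integral formula for integrals of squared hypergeometric functions with
discrete oscillation arguments.
\end{abstract}

\maketitle

\section{Introduction}
A function on the unit ball $B^n$ of $\RR^n$, $n\ge3$, is \emph{$H$-harmonic} if it lies in
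the kernel of the hyperbolic Laplacian
$$ \Delta_h=(1-|x|^2)\big[(1-|x|^2)\Delta+2(n-2)\,x\cdot\nabla\big]. $$
Put $N:=n-1$ and $\nu:=\frac n2-1$, so that $N=2\nu+1$. Every $H$-harmonic function has an
expansion $f(x)=\sum_{m\ge0}S_m(|x|^2)f_m(x)$, where $f_m$ is a homogeneous harmonic
polynomial of degree $m$ and
$$ S_m(t):=\frac{(N)_m}{(\nu+1)_m}\FF{m,-\nu}{m+\nu+1}t,\qquad S_m(1)=1; $$
see Stoll~\cite{St}. For $s>-1$, the \emph{weighted $H$-harmonic Bergman space} consists of
those $f$ which are square integrable against the probability measure proportional to
$(1-|x|^2)^s\,dx$. Its norm and reproducing kernel are
$$ \|f\|_s^2=\sum_m I_m(s)\|f_m\|^2_{\partial B^n},\qquad
 K_s(x,y)=\sum_m\frac{S_m(|x|^2)S_m(|y|^2)}{I_m(s)}Z_m(x,y), $$
where $Z_m$ are the zonal harmonics and
\begin{equation}\label{TA}
 I_m(s)=\frac{\Gamma(s+\nu+2)}{\Gamma(\nu+1)\Gamma(s+1)}\int_0^1t^{m+\nu}(1-t)^sS_m(t)^2\,dt .
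\end{equation}

For holomorphic functions on a bounded symmetric domain, the parameters to which the
weighted Bergman spaces can be continued without losing positivity form the
\emph{Wallach set}. It consists of a half-line and finitely many points
(Rossi and Vergne~\cite{RV}, Wallach~\cite{Wa}). The $H$-harmonic analogue was taken up by
Blaschke, Engli\v s and Youssfi~\cite{BEY}. They showed that each $I_m$ is meromorphic
on~$\CC$, that $I_m(-2)=1$, and that the residues at $s=-n$ and $s=-n-1$ yield a Moebius
invariant Dirichlet space. They left open the description of the $H$-harmonic Wallach set,
and the question for which $s<-1$ the estimate $I_m(s)\asymp m^{-s-1}$, proved for $s>-1$ by
\"Ureyen~\cite{Ur}, persists up to sign (Problems 1 and~2 of~\cite{BEY}; we follow the
account in~\cite{Mo}).

A partial answer was recently given by Morav\'\i k~\cite{Mo}, who expressed $I_m(s)$ by
${}_4F_3$ series. He found semidefinite residues at $s=1-n$ for even~$n$, at $s=2-n$ for
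even $n\ge6$, and at $s=-n\pm\frac12$ for odd~$n$, and he showed that the leading
coefficients at the double poles are semidefinite. He also obtained the growth of $I_m(s)$
for even~$n$, and for odd $n$ when $s\ge1-n$. In this paper we determine both the continuous
and the discrete part of the Wallach set, as well as the growth of $I_m(s)$, for all~$n$.

The results are simplest in the variable
$$ \la:=s+n,\qquad J_m(\la):=I_m(\la-n). $$
The poles of the functions $J_m$ fill up the set $\cP:=(\nu-\NN)\cup(-\NN)$. For
$\la_0\in\cP$, let $e$ be the highest order of a pole of some $J_m$ at~$\la_0$, and put
$c_m(\la_0):=\lim_{\la\to\la_0}(\la-\la_0)^eJ_m(\la)$. The \emph{continuous} and the
\emph{discrete Wallach set} are
\begin{align*}
 \Wc&:=\{\la\in\RR\setminus\cP:\ J_m(\la)>0\text{ for all }m\},\\
 \Wd&:=\{\la\in\cP:\ \text{the $c_m(\la)$ are all $\ge0$ or all $\le0$}\}.
\end{align*}
(The definition in \cite{Mo} also attaches a set to the subleading coefficient at a double
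pole. That coefficient is not a limit of rescaled norms, and we do not study it.) Let
\begin{equation}\label{TB}
 R(z):=\frac{(z-\nu)_N}{z\,(z-N)_{2N+1}},\quad \gamma:=\lim_{z\to0}z^2R(z),\quad
 \Theta(z):=\frac{\pi^2\gamma}{\sum_{j\ge0}R(z+j)},
\end{equation}
and, for odd $n$,
$$ U:=\begin{cases}(1-N,\frac32-N),& n\equiv3\pmod4,\\[2pt]
 \bigcup_{j\ge0}\{\la:\ 0<|\la+N+2j|<\frac12\},& n\equiv1\pmod4.\end{cases} $$

\begin{theorem*}[Theorem~\ref{PA}]
For even $n$, $\Wc=(0,1)\cup[N-1,\infty)$. For odd $n$,
$$ \Wc=(-1,-\tfrac12)\cup(0,\tfrac12)\cup[1,\tfrac32)\cup[N-1,\infty)
 \cup\{\la\in U:\sin^2\pi\la<\Theta(1-\la)\}. $$
\end{theorem*}

In terms of $s$, this is $(-n,1-n)\cup[-2,\infty)$ for even $n$, and
$(-4,-\frac72)\cup(-3,-\frac52)\cup[-2,\infty)$ for $n=3$. For $n\equiv1\pmod4$, the set $\Wc$
contains all but finitely many components of~$U$. Thus in these dimensions there are
Hilbert spaces in the family with arbitrarily negative~$s$.

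\begin{theorem*}[Theorem~\ref{PB}]
A point $\la\in\cP$ belongs to $\Wd$ if and only if $-1\le\la\le2$, or $\la<2-N$, or
$\la=2-N$ and $n$ is even.
\end{theorem*}

The question about growth has the following answer.

\begin{theorem*}[Theorem~\ref{PC}]
Away from the poles, $m^{s+1}I_m(s)$ converges to an explicit quotient of Gamma functions.
The limit vanishes precisely when $s$ is a negative even integer.
\end{theorem*}

One may also ask whether the kernel $K_s$ itself, continued term by term, is positive
semidefinite at a pole. Theorem~\ref{PD} decides this, at some integer points by means
of an explicit finite test. The outcome depends on the arithmetic of~$n$: for $n\ge5$, the
kernel $K_{-n-2}$ is positive semidefinite if and only if $3(n-1)^2-11$ is not a square,
that is, $n\ne6,11,19,38,68,139,251,\dots$.

Our starting point is an idea of Blaschke and Engli\v s~\cite{BE}. For $M$-harmonic
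functions on the complex ball, they rewrote the analogue of \eqref{TA} as a double Beta
integral of a single hypergeometric function, whose sign and size remain visible after
analytic continuation. Their integral diverges for our parameters, since $-\nu<0$. We derive
a companion formula, valid for $\la>m+\nu$ (Theorem~\ref{PE}). The $J_m$ also satisfy a
three-term recurrence in~$m$, to which Sturm's classical arguments apply when $m+\nu>|\la|$.
For positive $\la$, the double integral covers exactly the remaining indices. Negative $\la$
are then reached by a reflection $\la\mapsto1-\la$.

Section~\ref{Sec2} contains the recurrences, and Section~\ref{Sec3} the double integral, the
asymptotics and the reflection formula. The continuous and the discrete Wallach set are
treated in Sections~\ref{Sec4} and~\ref{Sec5}.

We write $\NN=\{0,1,2,\dots\}$, $(a)_k=\Gamma(a+k)/\Gamma(a)$, and
$\Gamma\big(\begin{smallmatrix}a_1,\dots,a_j\\b_1,\dots,b_k\end{smallmatrix}\big)$ for
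$\prod\Gamma(a_i)/\prod\Gamma(b_i)$. A half-integer is an element of $\frac12+\ZZ$, and
$A\asymp B$ says that $A/B$ stays between two positive constants. The standard facts on special
functions that we use can be found in~\cite{Er}. The abbreviations
$$ \mu:=m+\nu,\quad L:=\nu(\nu+1),\quad \Lambda:=\la(\la-1),\quad
 \beta_m:=m(m+N)=\mu(\mu+1)-L $$
and, for real $\la$, $\ell:=\max(\la,1-\la)$ are used everywhere below.

\section{Preliminaries}\label{Sec2}
Clearly $J_0\equiv1$, and each $J_m$ is holomorphic for $\Re\la>N$.

\begin{proposition}
Put $V_m:=\frac{\la(\la-N)}{\la-\nu}J_m(\la+1)$. For $m\ge1$ and $\Re\la>N$,
\begin{align}
 2(\mu+\nu)^2J_{m-1}(\la)&=[2\beta_{m-1}+\la(\la+2\mu-1)]J_m(\la)-(\mu+\la)V_m,\label{UA}\\
 2m^2J_{m+1}(\la)&=[2\beta_m+\la(\la-2\mu-1)]J_m(\la)+(\mu-\la)V_m.\label{UB}
\end{align}
\end{proposition}

\begin{proof}
Let $t=\tanh^2\frac r2$ and $u=\cosh^2\frac r2=1/(1-t)$. Then
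$t^{\mu/2}u^\nu S_m(t)=\Gamma(\nu+1)(N)_m\,g_m$, where $g_m=P_\nu^{-\mu}(\cosh r)$ is the
Legendre function. Hence
$$ J_m(\la)=(N)_m^2\,\GG{\nu+1,\la-\nu}{\la-N}M_m(\la),\qquad
 M_m(\la):=\int_1^\infty g_m^2u^{-\la}\,du. $$
The relations $(\partial_r+\mu\coth r)g_m=g_{m-1}$ and
$(\partial_r-\mu\coth r)g_m=-\beta_mg_{m+1}$, together with Legendre's equation
$\partial_u\big(u(u-1)\partial_ug_m\big)=\big(L+\frac{\mu^2}{4u(u-1)}\big)g_m$, give
\begin{align*}
 g_{m-1}^2-\beta_m^2g_{m+1}^2&=\mu(2u-1)\,\partial_u(g_m^2),\\
 g_{m-1}^2+\beta_m^2g_{m+1}^2&=\partial_u\big(u(u-1)\partial_u(g_m^2)\big)+2(\mu^2-L)g_m^2.
\end{align*}
Integrate by parts against $u^{-\la}$. There are no boundary terms, because $g_m^2$ vanishes
to order $\mu$ at $u=1$, while $g_m^2$ and $u\partial_u(g_m^2)$ are $O(u^{N-1})$ at infinity. We get
\begin{align*}
 M_{m-1}(\la)-\beta_m^2M_{m+1}(\la)&=2\mu(\la-1)M_m(\la)-\mu\la M_m(\la+1),\\
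 M_{m-1}(\la)+\beta_m^2M_{m+1}(\la)&=(\Lambda+2\mu^2-2L)M_m(\la)-\la^2M_m(\la+1).
\end{align*}
The sum and the difference of these are \eqref{UA} and \eqref{UB}.
\end{proof}

Eliminating $V_m$ yields the recurrence
\begin{equation}\label{UC}
 (\mu+\la)m^2v_{m+1}+(\mu-\la)(\mu+\nu)^2v_{m-1}=\mu(2\mu^2-2L-\Lambda)v_m,\qquad m\ge1,
\end{equation}
for $v_m=J_m(\la)$. Inserting \eqref{UB} into \eqref{UA}, written for $m+1$, yields
\begin{multline}\label{UD}
 2m^2(\mu+\la+1)J_{m+1}(\la+1)=\la(\la+N)(\la-\nu)J_m(\la)\\
 +(\mu-\la)[2\beta_m+\la(\la+2\mu+1)]J_m(\la+1).
\end{multline}
Comparing \eqref{UD} at $\la-1$ with \eqref{UB}, we obtain
\begin{equation}\label{UE}
 (\la-1)(\la-1+N)(\la-1-\nu)J_m(\la-1)=(2\la-1)(\Lambda-2L)J_m(\la)+(\mu^2-\la^2)V_m,
\end{equation}
which holds for $m=0$ as well.

By \eqref{UD}, $J_m(\la)/[\Gamma(\la)\Gamma(\la+N)\Gamma(\la-\nu)]$ extends to an entire
function, as was first shown in~\cite{Mo}. So all poles lie in $\cP$, and
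\eqref{UA}--\eqref{UE} hold on all of~$\CC$. As $\la\searrow N$ the measures in \eqref{TA}
concentrate at $t=1$, whence $J_m(N)=1$. Then \eqref{UE} gives $J_m(N-1)=1$.

\begin{lemma}\label{Lmon}
The sequence $J_m(\la)$, $m\in\NN$, is nonincreasing for $\la\ge N$, and nondecreasing for
$N-1\le\la\le N$.
\end{lemma}

\begin{proof}
As a function of $r>0$, $\phi_m:=t^{m/2}S_m(t)$ is positive and solves
$\phi''+N\coth r\,\phi'=m(m+N-1)\phi/\sinh^2r$. The difference $\phi_{m+1}-\phi_m$ is
nonpositive at $0$, tends to $0$ at infinity, and by the equation has no positive maximum.
Thus $\phi_{m+1}\le\phi_m$. Since $S_m\in C^1[0,1]$, we have $\phi_m^2-\phi_{m+1}^2=O(1-t)$, so
$$ J_m(\la)-J_{m+1}(\la)=\GG{\la-\nu}{\nu+1,\la-N}\int_0^1t^\nu(1-t)^{\la-N-1}(\phi_m^2-\phi_{m+1}^2)\,dt $$
remains valid for $\la>N-1$. Its sign is that of $1/\Gamma(\la-N)$.
\end{proof}

The substitution
\begin{equation}\label{UF}
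 z_m=\frac{(\nu+1)_m(\la+\nu)_m}{(N)_m^2}\,v_m
\end{equation}
turns \eqref{UC} into
\begin{equation}\label{UG}
 \beta_m^2(z_{m+1}-z_m)=\mu(\mu+1)\big(\mu(\mu-1)-\Lambda\big)(z_m-z_{m-1})-L^2z_m,\qquad m\ge1.
\end{equation}
This equation is unchanged when $\la$ is replaced by $1-\la$. We denote by $y_m(\la)$ the
image of $J_m(\la)$ under~\eqref{UF}. For two solutions $y,z$ of \eqref{UG}, the Casoratian
$w_m:=y_mz_{m+1}-y_{m+1}z_m$ satisfies
\begin{equation}\label{UH}
 \beta_m^2\,w_m=\mu(\mu+1)(\mu-\ell)(\mu+\ell-1)\,w_{m-1}.
\end{equation}
Thus either $w_m=0$ eventually, or $w_m/w_{m-1}=1-2/m+O(m^{-2})$ and $|w_m|\asymp m^{-2}$.

\section{The coefficients $J_m(\la)$}\label{Sec3}
The next formula is modelled on the one for the coefficients $c_{pq}(s)$ in~\cite{BE}. So is
its proof, where the device of replacing just one of the two hypergeometric factors by an
integral goes back to~\cite{Ur}.

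\begin{theorem}\label{PE}
For $m\ge1$ and $\Re\la>\mu$,
\begin{multline}\label{VA}
 J_m(\la)=\GG{m+N,\nu+1,\la}{N,N,m,m,\la-\mu}
 \int_0^1\!\!\int_0^1x^{\la-1}(1-x)^{m-1}y^{m-1}(1-y)^{\la-\mu-1}\\
 \times\FF{-\nu,\la-N}{\la-\nu}{1-xy}\,dx\,dy.
\end{multline}
\end{theorem}

\begin{proof}
Both sides are holomorphic for $\Re\la>\mu$, so we may assume $\la>\max(\mu,N)$. Euler's
integral and the substitution $1/x=1+\xi(1-t)$ give
\begin{equation}\label{VB}\begin{aligned}
 S_m(t)&=\GG{m+N}{m,N}\int_0^1x^{m-1}(1-x)^\nu(1-xt)^\nu\,dx\\
 &=\GG{m+N}{m,N}(1-t)^N\int_0^\infty\frac{\xi^\nu(1+\xi)^\nu\,d\xi}{(1+\xi(1-t))^{m+N}}.
\end{aligned}\end{equation}
Using this for one factor $S_m$ in \eqref{TA}, we obtain
\begin{gather*}
 J_m(\la)=\GG{\la-\nu,m+N}{\nu+1,\la-N,m,N}\int_0^\infty\xi^\nu(1+\xi)^\nu H(\xi)\,d\xi,\\
 H(\xi):=\int_0^1\frac{t^\mu(1-t)^{\la-1}S_m(t)}{(1+\xi(1-t))^{m+N}}\,dt.
\end{gather*}
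Termwise integration and Gauss' summation formula show that, for $\alpha>0$,
$$ \int_0^1t^\mu(1-t)^{\alpha-1}S_m(t)\,dt=\GG{m+N,\nu+1,\alpha,\alpha+N}{N,\alpha+\nu+1,\alpha+m+N}. $$
Hence, for $|\xi|<1$,
\begin{align*}
 H(\xi)&=\GG{\nu+1}N\sum_{j\ge0}\frac{(-\xi)^j}{j!}\GG{\la+j,\la+N+j,m+N+j}{\la+m+N+j,\la+\nu+1+j}\\
 &=\GG{\nu+1,\la}{N,m,\la-\mu}\int_0^1\!\!\int_0^1
 \frac{x^{\la+N-1}(1-x)^{m-1}y^{m+N-1}(1-y)^{\la-\mu-1}}{(1+\xi xy)^\la}\,dx\,dy.
\end{align*}
By analyticity, the last expression equals $H(\xi)$ for all $\xi>0$. Finally, by Euler's
integral and Euler's transformation,
$$ \int_0^\infty\frac{\xi^\nu(1+\xi)^\nu}{(1+\xi xy)^\la}\,d\xi
 =\GG{\nu+1,\la-N}{\la-\nu}(xy)^{-N}\FF{-\nu,\la-N}{\la-\nu}{1-xy}. $$
Tonelli's theorem now gives \eqref{VA}.
\end{proof}

\begin{corollary}\label{Cpos}
If $m\ge1$ and $\la\ge\mu$, then $J_m(\la)>0$. If in addition $\la\le N$, then
$J_m(\la)\le(N)_m/(\la)_m$.
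\end{corollary}

\begin{proof}
Let $\Phi(1-xy)$ be the hypergeometric function in \eqref{VA}. Then $\Phi(0)=1$,
$$ \Phi(1)=\GG{\la-\nu,N}{\la,\nu+1}>0,\qquad
 \Phi'(z)=\frac{\nu(N-\la)}{\la-\nu}(1-z)^{N-1}\FF{\la,\nu+1}{\la-\nu+1}z. $$
So $\Phi$ is monotone on $[0,1]$, and nondecreasing if $\la\le N$. With $\Phi(1)$ in place of
$\Phi(1-xy)$, the right-hand side of \eqref{VA} equals $(N)_m/(\la)_m$. Therefore
$J_m(\la)(\la)_m/(N)_m$ lies between $1$ and $1/\Phi(1)$. By continuity this is also true for
$\la=\mu$.
\end{proof}

\begin{theorem}\label{PC}
Locally uniformly on $\CC\setminus\cP$,
\begin{equation}\label{VC}
 \lim_{m\to\infty}m^{\la-N}J_m(\la)=C(\la):=\sqrt\pi\,
 \GG{\la-\nu,\frac\la2,\frac{\la+N}2}{N,\frac N2,\frac{\la+1}2,\frac{\la-N+1}2}.
\end{equation}
For $\la\notin\cP$, $C(\la)=0$ if and only if $s=\la-n$ is a negative even integer.
\end{theorem}

\begin{proof}
The first line of \eqref{VB} shows that $S_m(1-x/m)=O((1+x)^\nu)$ uniformly for $0<x<m$,
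and that
$$ S_m(1-x/m)\to\frac1{\Gamma(N)}\int_0^\infty e^{-\xi}\xi^\nu(\xi+x)^\nu\,d\xi
 =\frac{\Gamma(\nu+1)}{\sqrt\pi\,\Gamma(N)}x^{N/2}e^{x/2}\mathsf K_{N/2}(x/2), $$
where $\mathsf K$ is the Macdonald function. For $\Re\la>N$, \eqref{VC} follows by dominated
convergence from
$$ \int_0^\infty x^{\la-1}\mathsf K_{N/2}(x/2)^2\,dx
 =2^{2\la-3}\,\GG{\frac{\la+N}2,\frac\la2,\frac\la2,\frac{\la-N}2}\la $$
and the duplication formula.

Now multiply \eqref{UE} by $m^{\la-1-N}$. If \eqref{VC} holds at $\la$ and $\la+1$, the term
with $J_m(\la)$ tends to zero. Since
$$ (\la-1)(\la-1+N)(\la-1-\nu)C(\la-1)=\frac{\la(\la-N)}{\la-\nu}C(\la+1), $$
induction gives \eqref{VC} locally uniformly off $\frac12\ZZ$. The maximum principle extends
it to $\CC\setminus\cP$. The zeros of $C$ outside $\cP$ are those of
$1/\Gamma(\frac{\la-N+1}2)=1/\Gamma(\frac s2+1)$.
\end{proof}

In particular, $y_m(\la)\to y_\infty(\la):=\Gamma(N)^2C(\la)/[\Gamma(\nu+1)\Gamma(\la+\nu)]$.

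\begin{proposition}\label{Pref}
For even $n$, $y_m(\la)=y_m(1-\la)$ for all $m$. For odd $n$,
\begin{equation}\label{VD}
 \frac{y_1(\la)}{y_1(1-\la)}=1-\frac{\Theta(1-\la)}{\sin^2\pi\la},\qquad
 \frac{y_\infty(\la)}{y_\infty(1-\la)}=-\cot^2\frac{\pi\la}2,
\end{equation}
and
\begin{equation}\label{VE}
 \Theta(z)=(-1)^{N/2}\frac{2\pi}{J_1(z)}\,\GG{\nu+1,\nu+1,z+N,z-\nu}{N,N,z-N,z+\nu+1}.
\end{equation}
\end{proposition}

\begin{proof}
For $m=1$, \eqref{UA} reads
\begin{equation}\label{VF}
 J_1(\la)=\frac{2N^2}{\la(\la+N)}+\frac{(\la+\nu+1)(\la-N)}{(\la+N)(\la-\nu)}J_1(\la+1).
\end{equation}
Thus $\Psi(\la):=(\la-\nu)_NJ_1(\la)/[2N^2(\la-N)_{2N}]$ satisfies
$\Psi(\la)-\Psi(\la+1)=R(\la)$. By Lemma~\ref{Lmon}, $\Psi$ vanishes at $+\infty$, so
$\Psi(\la)=\sum_{j\ge0}R(\la+j)$. We have $\gamma=0$ for even~$n$, and
$\gamma=(-1)^{N/2}\Gamma(\nu+1)^2/(\pi N!^2)$ for odd~$n$. This proves \eqref{VE}.

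The poles of $R$ are integers and are simple, except possibly for~$0$. The residues add up
to zero, and $R(-z)=(-1)^NR(z)$. Partial fractions therefore give
$$ \Psi(\la)+(-1)^N\Psi(1-\la)=\sum_{j\in\ZZ}R(\la+j)=\frac{\pi^2\gamma}{\sin^2\pi\la}. $$
The quotient $y_1(\la)/\Psi(\la)=2(\nu+1)(\la-N)_{2N}/(\la-\nu)_{N-1}$ is multiplied by
$(-1)^{N-1}$ under $\la\mapsto1-\la$. This proves both assertions about~$y_1$. For even $n$,
the symmetry passes to all $y_m$ by~\eqref{UG}.

For odd $n$, the factor $\Gamma(\la-\nu)/\Gamma(\la+\nu)$ of $y_\infty$ changes sign under
$\la\mapsto1-\la$. Each of $\Gamma(\frac\la2)/\Gamma(\frac{\la+1}2)$ and
$\Gamma(\frac{\la+N}2)/\Gamma(\frac{\la-N+1}2)$ is multiplied by $\tan\frac{\pi\la}2$. This gives
the second formula in~\eqref{VD}.
\end{proof}

\begin{proposition}\label{Ppol}
Let $\la_0\in\cP$. Then $e=2$ if $n$ is odd and $\la_0\in-N-\NN$, and $e=1$ otherwise.
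\begin{itemize}
\item[(a)] If $\la_0\notin-\nu-1-\NN$, then $c_1(\la_0)\ne0$.
\item[(b)] If $\la_0=-\nu-j$, $j=1,2,\dots$, then $c_m(\la_0)=0$ for $m\le j$. For $m>j$,
$c_m(\la_0)$ equals $J_m(1-\la_0)$ times a nonzero factor whose sign is independent of~$m$.
\end{itemize}
\end{proposition}

\begin{proof}
For odd $n$, the stated orders are those of $\Gamma(\la)\Gamma(\la+N)\Gamma(\la-\nu)$, so they are
not exceeded. For even $n$, $S_m$ and the factor in front of the integral in \eqref{TA} are
polynomials, so all poles are simple.

(a) As $J_1(\nu+1)>0$, \eqref{VF} shows that $J_1$ has a pole at~$\nu$. For odd $n$, \eqref{VF}
carries it to $\nu-1,\dots,-\nu$; it also produces simple poles at $0,\dots,1-N$ and double
poles at $-N,-N-1,\dots$. For even $n$, \eqref{VF} gives poles at $\nu,\dots,1$, and
Proposition~\ref{Pref} then gives poles at $0,\dots,-\nu$.

(b) Here $\ell=1-\la_0=\nu+j+1$. By Proposition~\ref{Pref} and Corollary~\ref{Cpos}, $y_1$ is
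regular at~$\la_0$, and by \eqref{UG} so are all $y_m$. In view of \eqref{UF}, it suffices to
show that $y_m(\la_0)=(-1)^ny_m(\ell)$ for $m>j$; note that $y_{j+1}(\ell)>0$ by
Corollary~\ref{Cpos}. For even $n$ we know this already. For odd $n$, the Casoratian of the
two sequences vanishes at $m=j+1$ by \eqref{UH}, so they are proportional for $m>j$. We have
$y_\infty(\ell)\neq0$, and $y_m(\la_0)\to y_\infty(\la_0)$ by the maximum principle. By
\eqref{VD}, the factor is~$-1$.
\end{proof}

\section{The continuous Wallach set}\label{Sec4}

\begin{theorem}\label{PA}
For even $n$, $\Wc=(0,1)\cup[N-1,\infty)$. For odd $n$,
$$ \Wc=(-1,-\tfrac12)\cup(0,\tfrac12)\cup[1,\tfrac32)\cup[N-1,\infty)
 \cup\{\la\in U:\sin^2\pi\la<\Theta(1-\la)\}. $$
\end{theorem}

The proof requires one lemma for each of the ranges $\la>\nu$, $|\la|\le\nu$ and $\la<-\nu$,
and a proposition which handles the set~$U$.

\begin{lemma}\label{LA}
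For $\la>\nu$, the following are equivalent: {\rm(a)} all $J_m(\la)\ge0$;
{\rm(b)} all $J_m(\la)>0$; {\rm(c)} $\la\ge N-1$.
\end{lemma}

\begin{proof}
(a)$\implies$(b) If $m$ is the first index with $J_m(\la)=0$, then $\mu>\la$ by
Corollary~\ref{Cpos}. The left-hand side of \eqref{UC} is then positive, a contradiction.

(b)$\implies$(c) By Corollary~\ref{Cpos}, $J_m(\la+1)>0$ whenever $\mu\le\la+1$, which includes
$m=1$. For $\mu>\la$ all coefficients in \eqref{UD} are positive, so by induction
$J_m(\la+1)>0$ for all~$m$. Thus (b) passes from $\la$ to $\la+1$. If $\la<N-1$, it would
therefore hold at a point of $[N-2,N-1)\cap(\nu,\infty)$. But $C<0$ there.

(c)$\implies$(a) This follows from \eqref{TA} and Lemma~\ref{Lmon}.
\end{proof}

\begin{lemma}\label{LB}
Let $\frac12\le\ell\le\nu+1$, and let $d$ solve \eqref{UG} with $d_0=0$, $d_1=1$. If $\ell\le2$,
then $d_m>0$ for all $m\ge1$; for $\ell=1$, moreover, $d_m\asymp1$. If $\ell>2$, then some $d_m$
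is negative.
\end{lemma}

\begin{proof}
Let first $\ell<1$, so that $\Lambda<0$. The inequalities
$\mu(\mu-1)(d_m-d_{m-1})\ge Ld_m>0$ hold for $m=1$. If they hold for $m$, then \eqref{UG} gives
$\beta_m(d_{m+1}-d_m)\ge Ld_m$, and they follow for $m+1$.

For $\ell\ge1$, write $d_m=\varphi_mx_m$, where $\varphi_1=1$ and
$\varphi_{m+1}/\varphi_m=(\mu+1)(\mu+1-\ell)/\beta_m>0$. With $F_m:=\beta_m(x_m-x_{m+1})$ and $F_0:=0$,
\eqref{UG} becomes
$$ (\mu+1-\ell)F_m=(\mu+\ell-1)F_{m-1}+\mu(\ell-1)(\ell-2)x_m,\qquad m\ge1. $$
If $\ell\le2$, induction gives $F_m\le0$ and $x_m\ge1$. For $\ell=1$ we get $d_m=\varphi_m\asymp1$.
If $\ell>2$ and all $x_m\ge0$, then $F_1>0$ and $F_m\ge cm^{2\ell-2}$ with some $c>0$. Hence
$x_m\to-\infty$, a contradiction.
\end{proof}

For $\la<-\nu$ with $\la+\nu\notin\ZZ$, we have $\ell=1-\la$. Define the integer $k\ge1$ by
$$ \kappa:=k+\nu<\ell<\kappa+1. $$
The factor in \eqref{UF} then has the sign $(-1)^{\min(m,k)}$, and $\mu+\la>0$ precisely for
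$m\ge k$.

\begin{lemma}\label{LC}
Let $\la<-\nu$, $\la+\nu\notin\ZZ$. If \eqref{UC} has a nonzero solution $v$ with all $v_m\ge0$,
then $\ell>N-1$.
\end{lemma}

\begin{proof}
If $v_m=0$ for some $m\ge k$, then \eqref{UC} forces $v_{m\pm1}=0$, hence $v\equiv0$. So if $z$
denotes $(-1)^k$ times the image of $v$ under \eqref{UF}, then $z_{k-1}\le0$ and $z_m>0$ for
$m\ge k$. Put $y_m=y_m(\ell)$. By Corollary~\ref{Cpos}, $y_m>0$ for $m\le k$. Thus $w_{k-1}>0$,
and by \eqref{UH}, $w_m<0$ for all $m\ge k$. This means that $y_m/z_m$ increases for $m\ge k$.
So all $y_m$ are positive, and $\ell\ge N-1$ by Lemma~\ref{LA}.

If $\ell=N-1$, then $y_m\asymp1/m$. The increments $w_m/(y_my_{m+1})$ of the positive sequence
$z_m/y_m$, $m\ge k$, would then stay below a negative constant, which is impossible.
\end{proof}

\begin{proposition}\label{PF}
Let $n$ be odd. Assume that either $\la\in U$, $J_1(\la)>0$ and $v_m=J_m(\la)$; or $\la=1-N$ and
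$v_m=c_m(\la)/c_1(\la)$. Then $v_m>0$ for all $m\ge1$.
\end{proposition}

\begin{proof}
Since $\ell>N-\frac12$, all $y_m(\ell)$ are positive. Let $z$ be the image of $v$ under
\eqref{UF}, and put
$$ q_m:=z_m/y_m(\ell),\qquad \delta_m:=q_{m+1}-q_m,\qquad q_\infty:=\lim q_m. $$
For $\la\in U$, $k$ is odd and $q_\infty=-\cot^2\frac{\pi\la}2$ by \eqref{VD}. For $\la=1-N$,
$q_\infty=0$ by Cauchy's formula, since $y_\infty$ is regular there. In both cases
$(-1)^kq_\infty\ge0$. By \eqref{UH},
\begin{equation}\label{WA}
 \delta_m=(\mu-\ell)\,p_m\,\delta_{m-1},\qquad
 p_m:=\frac{(\mu+\nu)^2J_{m-1}(\ell)}{(\mu+\ell)\,m^2J_{m+1}(\ell)}>0.
\end{equation}

\emph{Step 1: reduction to one inequality.}
As $q_0\ge0>q_1$, the sign of $\delta_m$ is $-(-1)^{\min(m,k)}$. So $(-1)^kq_m$ decreases strictly
to $|q_\infty|$ for $m\ge k$, and $v_m>0$ for these~$m$. Likewise, $v_{k-1}>0$ is equivalent to
\begin{equation}\label{WB}
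 |q_\infty|+\sum_{m\ge k}|\delta_m|<D:=|\delta_{k-1}|.
\end{equation}
For $1\le m<k$, the coefficient of $v_{m+1}$ in \eqref{UC} is negative and that of $v_{m-1}$
is positive. Hence positivity propagates upwards from $v_0\ge0$, $v_1>0$ as long as
$2\mu^2\le\Lambda+2L$. It propagates downwards from $v_k,v_{k-1}$ as long as $2\mu^2>\Lambda+2L$.
It is therefore enough to prove \eqref{WB}, and only when $2(\kappa-2)^2>\Lambda+2L$. Since
$\Lambda>\kappa(\kappa-1)$, we may assume that
\begin{equation}\label{WC}
 \kappa^2-7\kappa+8>(N^2-1)/2.
\end{equation}

\emph{Step 2: decay of $\delta_m$.}
Put $a:=\max(\nu,\frac{\ell-1}2)<\frac\kappa2$ and $b:=\ell-2a\in(\frac12,1]$. We claim that
\begin{equation}\label{WD}
 p_m\le\frac{(\mu+a)^2}{(\mu+\ell)(\mu-a)^2},\qquad m\ge k.
\end{equation}
For $\ell\le N$ this follows from Lemma~\ref{Lmon}. For $\ell>N$, apply \eqref{UA} at $\ell$, for $m$
and $m+1$, and drop the negative terms $-(\mu+\ell)V_m$. This gives
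$$ (\mu+\ell)p_m\le\Big(1+\frac{\Lambda+2\mu(\ell-2)}{2\beta_m}\Big)\Big(1+\frac{\ell(2\mu+\ell+1)}{2\beta_m}\Big). $$
Replacing $\beta_m$ by the smaller positive number $(\mu-a)(\mu+a+1)$ turns the right-hand side
into $(\mu+a)^2/(\mu-a)^2$, which proves \eqref{WD}.

Since
$$ (\mu+\ell)(\mu-b)(\mu-a)^2-(\mu-\ell)(\mu+b)(\mu+a)^2=4\mu a(\ell b+a^2)>0, $$
it follows that
\begin{equation}\label{WE}
 (\mu+b)|\delta_m|\le(\mu-b)|\delta_{m-1}|\quad(m>k),\qquad
 \sum_{m>k}|\delta_m|\le\frac{\kappa+2}{2b-1}|\delta_{k+1}|,
\end{equation}
the second inequality by telescoping the first. With $\tau:=\ell-\kappa\in(0,1)$, we also have
$|\delta_k|=\tau p_kD$ and $|\delta_{k+1}|=\tau(1-\tau)p_kp_{k+1}D$.

\emph{Step 3: the case $\ell\le N$.}
Here $\kappa=N-\frac12$, $k=N/2$, $\tau\le\frac12$ and $2b-1=2\tau$, and \eqref{WC} forces $N\ge16$.
By \eqref{WD}, $p_k\le9/(2\kappa)$ and
$(\kappa+2)p_{k+1}\le\frac{(3\kappa+2)^2}{(2\kappa+1)(\kappa+2)}\le\frac92$. Hence
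$$ \sum_{m\ge k}|\delta_m|\le\Big(\frac9{4\kappa}+\frac{81}{8\kappa}\Big)D<\frac45D. $$
This settles $\la=1-N$. For $\la\in U$, we have $|q_\infty|<1<|\delta_0|$ and
$$ \frac D{|\delta_0|}=\frac{J_1(\ell)}{J_{k-1}(\ell)J_k(\ell)}\prod_{m=1}^{k-1}\frac{\ell-\mu}m
 \prod_{m=1}^{k-1}\Big(\frac{\mu+\nu}m\cdot\frac{\mu+\nu}{\mu+\ell}\Big). $$
By Lemma~\ref{Lmon} and Corollary~\ref{Cpos}, $1\le J_m(\ell)\le(N)_k/(N-1)_k\le2$ for $m\le k$.
The first product is at least~$1$, because $\ell-\mu>k-m$. Each factor of the second is at
least $3\cdot\frac35$. Thus $D\ge\frac14(\frac95)^7|\delta_0|>15|q_\infty|$, and \eqref{WB} follows.

\emph{Step 4: the case $\ell>N$.}
Here $4\mid N$, $\kappa\in N+\frac12+2\NN$ and $b=1$. With $\ell=2a+1$, the bound \eqref{WD}
increases with~$a$. Replacing $a$ by $\kappa/2$, we get
$$ p_k\le A:=\frac9{2\kappa+1},\qquad
 p_{k+1}\le\frac{(3\kappa+2)^2}{(2\kappa+2)(\kappa+2)^2}\le\frac{9(2\kappa+1)}{4(\kappa+2)^2}. $$
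Put $B:=81/(4\kappa+8)$. By \eqref{WE}, $\mu(\mu+1)|\delta_m|$ is nonincreasing for $m\ge k$, and
\begin{equation}\label{WF}\begin{gathered}
 \sum_{m\ge k}|\delta_m|\le\tau\big(A+B(1-\tau)\big)D\le\frac{(A+B)^2}{4B}D,\\
 \lim m^2|\delta_m|\le\frac{81}4\tau(1-\tau)D.
\end{gathered}\end{equation}
On the other hand, \eqref{WA} and \eqref{VD} give
$$ |\delta_m|=\frac{\Theta(\ell)J_1(\ell)}{\sin^2\pi\la}\cdot
 \frac{|(\nu+1-\ell)_m|\,(N)_m^2}{(\nu+1+\ell)_m\,m!^2\,J_m(\ell)J_{m+1}(\ell)}. $$
Let $h(x):=\Gamma(\frac{x+1}2)/\Gamma(\frac x2)$ and $G:=2h(\ell-N)h(\ell)^2h(\ell+N)$. From
\eqref{VC}, \eqref{VE} and the reflection and duplication formulas,
$$ \lim m^2|\delta_m|=\frac{4G\cos\pi\la}{\sin^2\pi\la}=G\,|q_\infty|\Big(1-\tan^4\frac{\pi\la}2\Big). $$
Now $|\tan\frac{\pi\la}2|=\tan(\frac\pi4|2\tau-1|)\le|2\tau-1|$, so the last bracket is at least
$4\tau(1-\tau)$. By \eqref{WF}, it remains to check that
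\begin{equation}\label{WG}
 \frac{(A+B)^2}{4B}+\frac{81}{16G}<1.
\end{equation}
The first term decreases with $\kappa$, since $A/\sqrt B$ and $\sqrt B$ do. It is below $0.77$ for
$\kappa\ge\frac{17}2$, and below $0.55$ for $\kappa\ge\frac{25}2$. The function $h$ increases on
$(0,\infty)$, so $h(x)^2\ge h(x)h(x-1)=\frac{x-1}2$ for $x>1$; also $h(\frac12)>\frac13$.

For $N=4$ and $N=8$, \eqref{WC} forces $\kappa\ge\frac{17}2$ and $\kappa\ge\frac{21}2$, respectively.
In both cases $G>23$, so the second term is below $0.221$. For $N\ge12$ we have
$\kappa\ge\frac{25}2$ and $G>13$, so it is below $0.39$. This proves \eqref{WG}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{PA}]
Let $\la\in\RR\setminus\cP$. The range $\la>\nu$ is covered by Lemma~\ref{LA}.

Let $|\la|<\nu$. Then $y_m=y_m(\la)$ has the sign of $J_m(\la)$, and $\ell<\nu+1$. With $d$ as in
Lemma~\ref{LB}, \eqref{UH} shows that $w_m=y_md_{m+1}-y_{m+1}d_m>0$ for all~$m$. If $\la\in\Wc$,
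then $d_m/y_m$ increases from~$0$, so $\ell\le2$ by Lemma~\ref{LB}; also $C(\la)\ge0$. Conversely,
if $\ell\le2$, then $y_m/d_m$ decreases for $m\ge1$, so $C(\la)>0$ implies $\la\in\Wc$. The only zero
of $C$ with $\ell\le2$ in this range is $\la=1$, for odd~$n$. There $y_m\to0$, and
\begin{equation}\label{WH}
 y_m=d_m\sum_{j\ge m}\frac{w_j}{d_jd_{j+1}}\asymp\frac1m
\end{equation}
is again positive. By \eqref{VC}, $C>0$ immediately to the right of~$0$. In
$(-1,2]\cap(-\nu,\nu)$, $C$ changes sign exactly at those of the points $0,1$ (for even~$n$), or
$-\frac12,0,\frac12,1,\frac32$ (for odd~$n$), which lie there. This gives the asserted part
of $\Wc$ in $(-\nu,\nu)$.

Let $\la<-\nu$. For even $n$, $y_1(\la)=y_1(\ell)>0$ by Corollary~\ref{Cpos}, so $J_1(\la)<0$. For
odd $n$, \eqref{VD} shows in the same way that $J_1(\la)>0$ if and only if
$\sin^2\pi\la<\Theta(\ell)$. Suppose that $\la\in\Wc$. Then $\ell>N-1$ by Lemma~\ref{LC}. The number
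$k$ is odd, because $y_m(\la)/y_m(\ell)$ has a negative limit. Finally $\Theta(\ell)>0$, which by
\eqref{VE} means $(-1)^{N/2}(\ell-N)>0$. These three conditions say that $\la\in U$. The converse
is Proposition~\ref{PF}.

For $n=3$, it remains to see that all of $U=(-1,-\frac12)$ lies in $\Wc$. By \eqref{VE} and the
bound $J_1(\ell)\le2/\ell$, we have for $\frac32<\ell<2$
$$ \Theta(\ell)\ge\frac{\pi^2}4\,\frac{\ell^2(\ell^2-1)}{\ell^2-\frac14}(2-\ell)>\pi(2-\ell)\ge\sin^2\pi\la, $$
as required.
\end{proof}

\begin{remark}
For $n\equiv1\pmod4$, Lemma~\ref{Lmon} and \eqref{VE} give $\Theta(\ell)\ge2N^2\pi^2\gamma\,(\ell-N)_N$
for $\ell>N$. So $\Wc$ contains a punctured neighbourhood of each point $-N-2j$, and all but
finitely many components of~$U$. For $n=5$ it contains the whole of~$U$.
\end{remark}

Theorem~\ref{PC}, the identity $J_m(N-1)=1$ and \eqref{WH} identify the resulting Hilbert spaces.

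\begin{corollary}
Let $s+n\in\Wc$. Then $I_m(s)\asymp(m+1)^{-s-1}$, unless $s=-2$, or $n$ is odd and $s=1-n$. In
these two cases, $I_m(s)\asymp(m+1)^{-s-2}$.
\end{corollary}

\section{The discrete Wallach set}\label{Sec5}

\begin{theorem}\label{PB}
A point $\la\in\cP$ belongs to $\Wd$ if and only if $-1\le\la\le2$, or $\la<2-N$, or
$\la=2-N$ and $n$ is even.
\end{theorem}

\begin{proof}
The sequence $c_m=c_m(\la)$ solves \eqref{UC}, and $c_0=0$. If $|\la|\le\nu$, then $c_1\ne0$, and
$c_m/c_1$ is a positive multiple of the number $d_m$ from Lemma~\ref{LB}. (Divide \eqref{UF} by
$\la+\nu$; this also covers $\la=-\nu$.) So $\la\in\Wd$ if and only if $\ell\le2$.

If $\la=-\nu-j$ with $j=1,2,\dots$, then $J_m(\ell)>0$ for $m\le j+1$ by Corollary~\ref{Cpos}. By
Proposition~\ref{Ppol}(b) and Lemma~\ref{LA}, $\la\in\Wd$ if and only if $\ell\ge N-1$.

There remain the integers $\la<-\nu$ for odd $n$. Lemma~\ref{LC} excludes those with $\la\ge2-N$,
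and $1-N\in\Wd$ by Proposition~\ref{PF}. The double poles $\la=-N-i$, $i\in\NN$, belong to $\Wd$
by~\cite{Mo}. Here is a short proof, which also shows that $c_m\ne0$ for $m\ge1$.

Near $t=1$, the function $t^{\mu/2}(1-t)^{-\nu}S_m(t)$ is the sum of a series without logarithms
and a nonzero real multiple of $W(1-t)\log(1-t)$. Here $W(x)=\sum_{j\in\nu+1+\NN}W_jx^j$, with
$W_{\nu+1}=1$, solves Legendre's equation
$x^2((1-x)W')'=\big(L+\frac{\mu^2x^2}{4(1-x)}\big)W$. Thus
$$ (j(j-1)-L)W_j=(j-1)^2W_{j-1}+\frac{\mu^2}4\sum_{l\le j-2}W_l, $$
and all $W_j$ are positive. The top order pole of the integral in \eqref{TA} comes from the term
with $\log^2(1-t)$. So $c_m$ is the coefficient of $x^{2\nu+2+i}$ in $W^2$, times a nonzero
factor whose sign is independent of~$m$.
\end{proof}

We turn to the kernels. Continued term by term, $K_s$ is positive semidefinite exactly when
all $1/I_m(s)$ are finite and nonnegative. Off $\cP$, this happens precisely on~$\Wc$.

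For $m\ge1$, define rational functions $Q_i(\varepsilon)$, $i\le N-1$, as follows. Let $Q_0=1$, let
$Q_{-1}=0$ for odd $n$ and $Q_{-1}=-\nu/\mu$ for even~$n$, and, with $x=i+\varepsilon$,
\begin{multline}\label{XA}
 (x+1)(N-x-1)(x+1+\nu)Q_{i+1}\\
 =(2x+1)\big(2L-x(x+1)\big)Q_i-x(\mu^2-x^2)\frac{x+N}{x+\nu}Q_{i-1}.
\end{multline}
This is \eqref{UE} at $\la=-x$. The value $Q_i(0)$ is a polynomial in $\mu^2$ of degree at most
$i/2$, which equals $1$ at $\mu=\nu$. So it vanishes for at most $i/2$ values of~$m$.

\begin{theorem}\label{PD}
Let $\la=s+n\in\cP$. Then $K_s$ is positive semidefinite if and only if one of the following holds.
\begin{itemize}
\item[(a)] $n$ is odd, and $\la$ is a half-integer in $[-\nu,\nu]$ or an integer $\le-N$;
\item[(b)] $n$ is odd, $\la<-\nu$ is a half-integer, and $\Theta(\ell)>1$;
\item[(c)] $\la>-N$ is an integer, and $Q'_{\ell-1}(0)<0$ for each $m\ge1$ with $Q_{\ell-1}(0)=0$.
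\end{itemize}
\end{theorem}

\begin{proof}
For even $n$ and $\la\le-N$, Proposition~\ref{Pref} gives $J_1(\la)<0$. We go through the other
points of~$\cP$.

(a) We claim that $c_m\ne0$ for all $m\ge1$, so that $K_s\equiv1$. For the integers this was just
shown. At the half-integers, the coefficients on the left of \eqref{UC} are integers, the first
being nonzero. The coefficient on the right has $2$-adic valuation $-3$. As $c_0=0\ne c_1$,
induction shows that $c_{m+1}/c_m$ is a rational number of valuation at most $-3$, hence nonzero.

(b) Let $\la=-\nu-j$. By \eqref{VD}, $J_1(\la)>0$ if and only if $\Theta(\ell)>1$; assume this. We
first show that $\ell\ge N-\frac12$. Otherwise $N\ge2j+4$, and $\Theta(\ell)$ has the sign $(-1)^j$ by
\eqref{VE}, so $j\ge2$. From \eqref{VF} and $J_1(\ell-1)\le N/(\ell-1)$ we get
$J_1(\ell)\ge Nj/[(\nu+j)(N+j)]$. With $\alpha:=\frac{N+1}2$, \eqref{VE} thus gives
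$$ \Theta(\ell)\le E(N,j):=2(\alpha+j-1)\,\GG{\alpha,\alpha,\alpha+j+N,\alpha-j,j}{N,N+1,N+j}. $$
For $j\ge2$ and $N\ge2j+4$,
\begin{gather*}
 \frac{E(N+2,j)}{E(N,j)}=\frac{\alpha+j}{\alpha+j-1}\cdot\frac{(\alpha+j+N+1)_2}{(N+j)_2}
 \cdot\frac{(\alpha+j+N)(\alpha-j)}{4N(N+2)}\le\frac65\cdot\frac{64}{25}\cdot\frac14<1,\\
 \frac{E(2j+6,j+1)}{E(2j+4,j)}=\frac{j(4j+7)(4j+\frac{13}2)_4}{4(4j+3)(2j+4)(2j+6)(3j+4)_3}\le\frac34.
\end{gather*}
Hence $\Theta(\ell)\le E(8,2)<0.63$, a contradiction.

So $\ell\ge N-\frac12$, and by the sign of $\Theta$, $\la$ is an endpoint of~$U$.
Proposition~\ref{PF} applies at the nearby points of~$U$. As these approach~$\la$, the quantities
$q_1$, $q_\infty$, $D$ and $2\mu^2-2L-\Lambda$ have nonzero limits. Also, Steps 3 and~4 bound the
left-hand side of \eqref{WB} by a fixed fraction of~$D$. Therefore each of the positive numbers
$J_m$ obtained in Step~1 stays away from zero, and $1/J_m(\la)$ is finite and nonnegative.

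(c) By the proof of Theorem~\ref{PB}, $c_m(0)\ne0$ for $m\ge1$, and $c_m(0)>0$ since
$(0,\frac12)\subset\Wc$. Further, $J_m(1-\varepsilon)/J_m(-\varepsilon)=Q_{-1}+O(\varepsilon)$. For odd $n$ this
holds because $1\notin\cP$, and for even $n$ by Proposition~\ref{Pref}. So \eqref{XA} gives
$$ J_m(-i-\varepsilon)=J_m(-\varepsilon)\big(Q_i(\varepsilon)+O(\varepsilon^2)\big),\qquad 0\le i\le N-1. $$
Thus $1/J_m(-i)=0$ if $Q_i(0)\ne0$, and $J_m(-i)=-c_m(0)Q_i'(0)$ otherwise. This proves the
claim for $\la\le0$. If $n$ is even and $1\le\la\le\nu$, then by Proposition~\ref{Pref} the quotient
$J_m(z)/J_m(1-z)$ is regular and positive near $z=\la$, so the same test applies.
\end{proof}

\begin{corollary}
For $n\ge5$, $K_{-n-2}$ is positive semidefinite if and only if $3(n-1)^2-11$ is not a square.
\end{corollary}

\begin{proof}
By \eqref{XA}, $Q_2(0)$ is a positive multiple of $3L-2-\mu^2$. It vanishes if and only if
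$(2\mu)^2=3N^2-11$. If the right-hand side is a square, its root exceeds $N-1$ and has the same
parity, so it equals $2(m+\nu)$ for some $m\ge1$. For this~$m$, $Q_2'(0)$ is a positive multiple
of $8L^2-18L$ for odd~$n$, and of $8L^2-18L+6(L-1)N\mu$ for even~$n$. Both are positive, since
$L\ge\frac{15}4$, so condition (c) fails.
\end{proof}

\end{document}
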